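\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Real representations of distinct dimensions]{Finite groups with real irreducible representations of distinct dimensions: a simpler proof}
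\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuer, Calegari, Dolfi, Navarro and Tiep classified the finite groups whose real group algebra has pairwise non-isomorphic simple components. We give a simpler proof, which uses published tables but no further machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Which finite groups have at most one irreducible real representation in each dimension? Over the complex numbers only the trivial group has the analogous property \cite[Lemma 1]{BCH}, and the proof of this already uses the Classification of Finite Simple Groups. The groups whose non-principal irreducible characters of equal degree are Galois conjugate were found in \cite{DNT}. The real question was settled by Breuer, Calegari, Dolfi, Navarro and Tiep \cite{BCDNT}. There are twelve non-trivial examples, which they read off from the following theorem.

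As in \cite{BCDNT}, a finite group $G$ satisfies \emph{Hypothesis C} if $\beta\in\{\alpha,\bar\alpha\}$ whenever $\alpha,\beta\in\Irr(G)$ have equal degrees and equal Frobenius--Schur indicators. Equivalently, no two simple components of $\mathbb RG$ are isomorphic. With all actions faithful, put
\[
F_{21}=C_7\rtimes C_3,\qquad X_2=C_2^3\rtimes F_{21},\qquad X_q=C_q^2\rtimes\SL_2(3)\quad(q=3,5).
\]

\begin{thmA}
Let $G$ be a finite group satisfying Hypothesis C.
\begin{enumerate}
\item[(a)] If $G$ is solvable, then it is a quotient of $X_2$, $X_3$ or $X_5$; that is, it belongs to
\[
\mathcal S=\{1,\ C_3,\ F_{21},\ \AAA_4,\ \SL_2(3),\ X_2,\ X_3,\ X_5\}.
\]
\item[(b)] Otherwise $G$ is almost simple and belongs to
\[
\mathcal L=\{\AAA_8,\ \SL_3(2),\ \MM_{11},\ \MM_{22},\ \MM_{23},\ \MM_{24},\ \SU_3(3),\ \McL,\ \mathrm{Th},\ \SL_2(8).3,\ \OO_8^+(2).3\}.
\]
\end{enumerate}
\end{thmA}

The hardest step in \cite{BCDNT} is to exclude the extensions of a group $H\in\mathcal L$ by an irreducible module $N$. This is done there by computing generation numbers, regular orbits, second cohomology groups, and character tables of the extensions. We need none of these. It\^o's theorem gives $|N|<7|H|$ in one line. Most of the remaining modules are then excluded by a single test (Lemma \ref{sign}), which looks only at a subgroup of index $2$ in a vector stabilizer and does not depend on the extension. The same test shortens the solvable case. For a non-abelian minimal normal subgroup, a parity argument replaces both the case-by-case choice of extendible characters and the study of permutation actions in \cite{BCDNT}.

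The Classification enters through the list of simple inverse semi-rational groups \cite{BCJM}, which takes the place of the theorem of Trefethen \cite{Tr} used in \cite{BCDNT}, and through the structure of outer automorphism groups. Facts about individual groups come from the Atlases \cite{Atlas,ABC}. Only the almost simple case takes appreciably more space than before, because we replace a computer check by an argument.

The division into main cases is that of \cite{BCDNT}. From there we also keep the exclusion of covering groups, the idea of attaching characters to sets of simple factors, and some steps of the solvable case: the indicator in Lemma \ref{sl23}, and the treatment of non-abelian $p$-groups in part (II) of Theorem \ref{solv}. The real extension in Section \ref{last} is due to Navarro and Tiep \cite{NT}. Lemma \ref{sign}(a) is a real analogue of the familiar character criterion for a coset to lie in one conjugacy class; see for instance \cite{GN}.

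\section{Minimal counterexamples}

Our notation for characters follows \cite{Is}, and $\nu$ denotes the indicator. The functions $\chi+\bar\chi$, for $\chi\in\Irr(G)$, span the class functions that are invariant under inversion. Hence
\begin{equation}\label{sep}
\text{if all the $\chi+\bar\chi$ agree at $x$ and $y$, then $y$ is conjugate to $x$ or $x^{-1}$.}
\end{equation}

\begin{lem}\label{basic}
Let $G$ satisfy Hypothesis C. Then so do its quotients, and the following hold.
\begin{enumerate}
\item[(a)] $G$ has at most four irreducible characters of each degree, and at most three of each odd degree. Also $|G:G'|\in\{1,3\}$.
\item[(b)] $G$ is \emph{inverse semi-rational}: for $x\in G$, each generator of $\gen x$ is conjugate to $x^{\pm1}$.
\item[(c)] If $A\trianglelefteq G$ is abelian, then $|A|<7|G:A|$.
\end{enumerate}
\end{lem}

\begin{proof}
In a given degree, the indicators $1,-1,0$ occur at most $1,1,2$ times, and $-1$ occurs only in even degree. This gives (a). Galois conjugation preserves degrees and indicators, so every $\chi+\bar\chi$ is rational, and (b) follows from \eqref{sep}. By It\^o's theorem all character degrees divide $m=|G:A|$. Thus $m|A|=\sum_\chi\chi(1)^2\le4\sum_{e\ge1}(m/e)^2<7m^2$.
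\end{proof}

\begin{lem}\label{cliff}
Let $N\trianglelefteq G$ and $\theta\in\Irr(N)$, and let $U$ be the stabilizer of $\{\theta,\bar\theta\}$ in $G$.
\begin{enumerate}
\item[(a)] Induction maps $\Irr(U|\theta)\cup\Irr(U|\bar\theta)$ injectively into $\Irr(G)$, commutes with complex conjugation, and preserves indicators.
\item[(b)] If $G$ satisfies Hypothesis C, and $\theta$ extends to the character of a real representation of its inertia group $I$, then $I/N$ satisfies Hypothesis C.
\end{enumerate}
\end{lem}

\begin{proof}
The two sets in (a) coincide if $\theta$ and $\bar\theta$ are $G$-conjugate, and have disjoint images otherwise. So injectivity follows from the Clifford correspondence. As $\overline{\psi^G}=\bar\psi^G$, non-real characters stay non-real. An invariant symmetric or alternating form induces a form of the same kind. This proves (a). In (b) we have $U=I$. Multiplication by the extension is a bijection $\Irr(I/N)\to\Irr(I|\theta)$ by Gallagher's theorem, and it respects complex conjugation and indicators. Now apply (a).
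\end{proof}

In particular, if $|G:N|$ is odd and $\theta$ has inertia group $N$, then $U=N$ and $\nu(\theta^G)=\nu(\theta)$.

Whenever $N$ is an abelian minimal normal subgroup of $G$, we use the following notation. The order of $N$ is a power of the prime $p$, and $H=G/N$. We regard $V=\Irr(N)$ as an irreducible $\FF_pH$-module, written additively, and write $\lambda_v$ for $v\in V$ viewed as a character. The stabilizers of $v$ and of $\{v,-v\}$ are $H_v$ and $H_{\pm v}$. We call $g\in H$ \emph{negative at $v$} if $v\ne0$, $g$ fixes $v$, and $g$ lies outside some subgroup of index $2$ in $H_{\pm v}$.

\begin{lem}\label{sign}
Let $G$ satisfy Hypothesis C, and let $g\in H$ be negative at $v$. Let $U$ be the preimage of $H_{\pm v}$ in $G$, and put $\hat U=U/\ker\lambda_v$ and $Z=N/\ker\lambda_v$.
\begin{enumerate}
\item[(a)] If $\hat g\in\hat U$ maps to $g$ and $z\in Z$, then $\hat gz$ is conjugate in $\hat U$ to $\hat g^{\pm1}$.
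\item[(b)] We have $p=2$.
\item[(c)] The element $g$ is not both non-real and self-centralizing in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a homomorphism $\varepsilon\colon H_{\pm v}\to\{\pm1\}$ with $\varepsilon(g)=-1$, and let $\psi\in\Irr(\hat U)$. If $\psi$ is non-trivial on $Z$, it lies over some $\lambda_{jv}$ with $j\in\FF_p^\times$. So does $\varepsilon\psi$, which has the same degree and indicator. By Lemma \ref{cliff}(a), $\varepsilon\psi\in\{\psi,\bar\psi\}$, and so $\psi+\bar\psi$ vanishes on $\hat gZ$. If $\psi$ is trivial on $Z$, it is constant on $\hat gZ$. Now \eqref{sep} gives (a).

Take $z\ne1$. Suppose that $p$ is odd. The $2$-part of $g$ is also negative at $v$, so we may assume that $\hat g$ is a $2$-element. It centralizes $Z$, so $\hat gz$ and $\hat g$ have different orders, against (a). Hence $p=2$. If $g$ is non-real, then $\hat gz=\hat g^h$ for some $h\in\hat U$. If also $C_H(g)=\gen g$, then $h$ lies in the abelian group $\gen{\hat g}Z$, which is absurd.
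\end{proof}

If $H_{\pm v}$ maps onto a four-group, then one of its subgroups of index $2$ does not contain $H_v$. So, under Hypothesis C, part (b) gives:
\begin{equation}\label{four}
\text{if $p$ is odd and $v\neq0$, then $H_{\pm v}$ has no quotient $C_2\times C_2$.}
\end{equation}

By a \emph{minimal counterexample} we mean a group of least order that satisfies Hypothesis C and is not in $\mathcal S\cup\mathcal L$.

\begin{prop}\label{mono}
A minimal counterexample $G$ has a unique minimal normal subgroup.
\end{prop}

\begin{proof}
Let $N_1\ne N_2$ be minimal normal subgroups. The groups $G/N_i$ lie in $\mathcal S\cup\mathcal L$, so each has a unique minimal normal subgroup, namely $N_1N_2/N_i$. They are not isomorphic: otherwise a faithful irreducible character would give two characters of $G$ with equal degree and indicator but different kernels. A look at the lists now shows that $B=G/N_1N_2$ is $1$, $C_3$ or $\SL_2(3)$.

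If $B=1$, then $G=N_1\times N_2$. Each factor is a simple group in the lists, and so has a non-real irreducible character. Thus $G$ has four non-real ones of equal degree.

If $B=C_3$, then each $G/N_i$ is $F_{21}$, $\AAA_4$, $\SL_2(8).3$ or $\OO_8^+(2).3$, so there are characters $\theta_i\in\Irr(N_i)$ that are not $G$-invariant. The three characters $(\theta_1\times\theta_2^b)^G$, for $b\in B$, are distinct and irreducible, and have equal degree and indicator.

If $B=\SL_2(3)$, then $N_1N_2$ is abelian of order $225>7\cdot24$, against Lemma \ref{basic}(c).
\end{proof}

\section{Solvable groups}

We use two standard facts. First, an invariant irreducible character of a normal subgroup extends if the quotient has trivial Schur multiplier, as cyclic groups and $\SL_2(3)$ do. Second, if a Frobenius group acts on a vector space whose characteristic does not divide the order of the kernel, and the kernel acts non-trivially, then a complement fixes a non-zero vector \cite[Theorem 15.16]{Is}.

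\begin{lem}\label{sl23}
Let $G$ satisfy Hypothesis C, and let $A\ne1$ be an abelian normal $p$-subgroup, with $p$ odd and $G/A\cong\SL_2(3)$. If an involution $z\in G$ inverts $A$, then $|A|\in\{9,25\}$.
\end{lem}

\begin{proof}
The stabilizer in $G/A$ of $1\ne\lambda\in\Irr(A)$ has order $3$ or $1$. In the first case three characters of degree $8$ lie over $\lambda$. In the second, $\lambda^G$ is irreducible of degree $24$, and has indicator $1$ because $A\gen z/\ker\lambda$ is dihedral. So there is at most one orbit of each kind, and $|A|-1\in\{8,24,32\}$. Finally, $33$ is not a prime power.
\end{proof}

\begin{thm}\label{solv}
A minimal counterexample $G$ is not solvable.
\end{thm}

\begin{proof}
Suppose that it is, and let $N$ be its minimal normal subgroup. Then $H\in\mathcal S$, and $H\ne1$ by Lemma \ref{basic}(a). Let $W=M/N$ be the minimal normal subgroup of $H$.

\medskip
\textbf{(I)} Assume that $W$ is a $p'$-group. It does not centralize $N$, by Proposition \ref{mono}. Hence $V$ is faithful, $W$ has no non-trivial fixed points on $N$ or $V$, and $G\cong N\rtimes H$ by the Frattini argument.

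Let $H$ be $C_3$ or $F_{21}$. If $p=2$, then $N$ has dimension $2$ or $3$ respectively, and $G$ is $\AAA_4$ or $X_2$. So $|G|$ is odd, and its non-principal irreducible characters are non-real. If $H=C_3$, there are then at most two orbits on $V\setminus\{0\}$, so $|V|=7$ and $G=F_{21}$. If $H=F_{21}$, some $v$ has $|H_v|=3$, and the distinct orbits of $v$ and $-v$ give six characters of degree $7$.

Let $H$ be $\AAA_4$ or $X_2$. Then $V$ is the direct sum of the weight spaces for the non-trivial characters of $W$, and $H$ permutes these spaces transitively. For $\AAA_4$, a weight vector $v$ has $H_{\pm v}=W$. For $X_2$, let $v$ be a sum of two weight vectors with distinct weights $\alpha,\beta$. Only the identity of $F_{21}$ stabilizes $\{\alpha,\beta\}$, so $H_{\pm v}=\ker(\alpha\beta)$. Both cases contradict \eqref{four}.

If $H=\SL_2(3)$, then $|N|\in\{9,25\}$ by Lemma \ref{sl23}. Each of $\GL_2(3)$ and $\GL_2(5)$ has a single class of subgroups $\SL_2(3)$, so $G$ is $X_3$ or $X_5$.

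Let $H=X_q$ with $q\in\{3,5\}$. As $H$ is transitive on the non-trivial characters of $W$, the dimension of $V$ is a multiple of $q^2-1$. The bound $|V|<7|H|$ forces $q=3$ and $|V|=2^8$. Thus $V$ is the direct sum of the fixed spaces of the four subgroups of order $3$ in $W$. The $12$ non-zero vectors in these spaces form an orbit, with stabilizers of order $18$. Since $G$ splits and $p=2$, these stabilizers satisfy Hypothesis C by Lemma \ref{cliff}(b). But a group of order $18$ has a subgroup of index $2$.

\medskip
\textbf{(II)} Assume that $W$ is a $p$-group, so that $N\le Z(M)$. If $H=C_3$, then $|G|=9$. If $H=F_{21}$, then $M$ has order $49$ and index $3$. Both contradict Lemma \ref{basic}.

If $H$ is $\AAA_4$ or $\SL_2(3)$, then $G'$ is a $2$-group of index $3$ and order at least $8$. Its non-principal linear characters do not extend to $G$, so they induce irreducible characters of degree $3$. Hence $|G':G''|\in\{4,7,10\}$, and this index is $4$. By Taussky's theorem \cite[III.11.9]{Hu}, $G'$ is dihedral, semidihedral or generalized quaternion. It has an automorphism of order $3$, so $G'\cong Q_8$ and $G\cong\SL_2(3)$.

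Let $H=X_2$, and let $y\in G$ have order $7$. Suppose that $y$ centralizes $N$. For $\lambda\in\Irr(N)$, the alternating form $\lambda([a,b])$ on $W\cong C_2^3$ has a non-trivial $y$-invariant radical, and so is trivial. Thus $M$ is abelian and $M=N\times[M,y]$, against Proposition \ref{mono}. So $|N|=8$, and any $1\ne\lambda\in\Irr(N)$ has an inertia group $I$ with $|I:M|=3$. Since $M/N$ is abelian, $\Irr(M|\lambda)$ consists of $8/d^2$ characters of one degree $d\in\{1,2\}$. This number is $2$ modulo $3$, so $I$ fixes at least two of them. Their extensions to $I$ induce six irreducible characters of $G$ of equal degree.

Finally let $H=X_p$ with $p\in\{3,5\}$, and let $z\in G$ be an involution. If $M$ is abelian, then $M=C_M(z)\times[M,z]$ with both factors normal in $G$. So $z$ inverts $M$ by Proposition \ref{mono}, and $|M|\ge p^3$ contradicts Lemma \ref{sl23}. Otherwise $N=M'$ has order $p$, and $M$ is extraspecial of order $p^3$. As $\Aut(N)$ is a $2$-group, $N$ is central in $G$. The $p-1$ characters of $M$ of degree $p$ are therefore $G$-invariant, and they have $3(p-1)\ge6$ extensions to $G$.
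\end{proof}

\section{Almost simple groups}

By \cite[Theorem 5.1]{BCJM}, the non-abelian simple inverse semi-rational groups are the nine simple groups in $\mathcal L$, the Monster, and the fifteen groups in Table \ref{simple}.

\begin{table}[ht]
\[
\begin{array}{|c|cccccccc|}\hline
G&\AAA_7&\AAA_9&\AAA_{12}&\UU_3(5)&\UU_4(2)&\UU_4(3)&\UU_5(2)&\UU_6(2)\\
d&14&35&462&28&15&35&110&1155\\ \hline
G&\Sp_6(2)&\OO_8^+(2)&\MM_{12}&\mathrm{HS}&\mathrm{Co}_3&\mathrm{Co}_2&\mathrm{Co}_1&\\
d&21&35&11&154&253&31625&469945476&\\ \hline
\end{array}
\]
\caption{A degree $d$ in which Hypothesis C fails.}\label{simple}
\end{table}

\begin{thm}\label{as}
An almost simple group $G$ that satisfies Hypothesis C belongs to $\mathcal L$.
\end{thm}

\begin{proof}
Let $S$ be the socle of $G$. If $G=S$, then $G$ is in the list just quoted, by Lemma \ref{basic}(b). The groups in Table \ref{simple} are excluded by their characters of degree $d$ \cite{Atlas}. The Monster has $23$ repeated degrees, only $22$ pairs of non-real characters, and no indicator $-1$, so it is excluded too.

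Now let $G>S$. As $\Out(S)$ is solvable, $|G:G'|=3$ divides $|\Out(S)|$. So $S$ is of Lie type, over $\FF_q$ say. Let $\mathbf G$ be the corresponding algebraic group of adjoint type, and let $\tilde S\le\mathbf G$ be the group of inner-diagonal automorphisms of $S$. The group $\Aut(S)/\tilde S$ has an abelian subgroup of index at most $2$ \cite[Theorem 2.5.12]{GLS}, so $G'\le\tilde S$.

For a semisimple element $x\in S$ of order $m$, let $K(x)$ be the group of units $k$ modulo $m$ for which $x^k$ is $S$-conjugate to $x^{\pm1}$. Since $\tilde S=SC_{\tilde S}(x)$, the groups $G'$ and $S$ induce the same automorphisms on $\gen x$. By Lemma \ref{basic}(b),
\begin{equation}\label{index}
K(x)\text{ has index $1$ or $3$ in }(\mathbb Z/m\mathbb Z)^\times.
\end{equation}

\textbf{(I)} For the families in Table \ref{tori}, let $x$ generate the standard cyclic torus of order $m$. The order of $K(x)$ is given by the known normalizer of this torus (see \cite[Chapters 3 and 4]{W}). Except for $\LL_3(q)$, $\UU_3(q)$ and ${}^3D_4(q)$, the number $q$ is a cube, because $3$ divides $|\Out(S)|$. By \eqref{index}, $\varphi(m)$ divides $3|K(x)|$. In the third row $m$ is prime to $6$, so this means that $m\in\{7,19\}$. The last column lists the groups that survive and have $|\Out(S)|$ divisible by $3$.

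\begin{table}[ht]
\[
\begin{array}{|l|l|c|l|}\hline
S&m&|K(x)|&\text{survivors}\\ \hline
\LL_2(q)&(q-1)/(2,q-1)&2&\LL_2(8)\\
{}^2B_2(q),\ {}^2G_2(q)&q-1&2&{}^2B_2(8)\\
\LL_3(q),\ \UU_3(q)&(q^2\pm q+1)/(3,q\mp1)&6&\LL_3(4),\ \LL_3(7),\ \UU_3(5),\ \UU_3(8)\\
G_2(q)&q^2-q+1&6&\text{none}\\
{}^3D_4(q)&q^4-q^2+1&4&{}^3D_4(2)\\
{}^2F_4(q)&q^2+q+1+(q+1)\sqrt{2q}&12&\text{none}\\ \hline
\end{array}
\]
\caption{Groups of small rank.}\label{tori}
\end{table}

\textbf{(II)} Every other $S$ has a subsystem subgroup that is a central quotient of $\SL_4(q)$ or $\SU_4(q)$ (if there is one root length) or of $\Sp_4(q)$ (if there are two). Let $m$ be the odd part of $q^2+1$. Take $x$ in this subgroup with eigenvalues $t^{\pm1},t^{\pm q}$ on the natural module, where $t$ has order $m$. In $\mathbf G$ it is conjugate to $\alpha^\vee(t)\beta^\vee(t^q)$, for two orthogonal long roots $\alpha,\beta$. Every root other than $\pm\alpha$ pairs with $\alpha^\vee$ to $0$ or $\pm1$, and likewise for $\beta$. So the non-trivial eigenvalues of $x$ on the Lie algebra of $\mathbf G$ are among
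\begin{equation}\label{eig}
t^{\pm2},\quad t^{\pm2q},\quad t^{\pm1},\quad t^{\pm q},\quad t^{\pm1\pm q}.
\end{equation}
The group $K(x)$ permutes the eigenvalues, and the eigenvalue $t^2$ has order $m$. Hence $|K(x)|\le12$. Now $\varphi(m)=16$ for $q=4$, $\varphi(m)=20$ for $q=7$, and $\varphi(m)>36$ for $q\ge8$. So \eqref{index} gives $q\in\{2,3,5\}$. As $3$ divides $|\Out(S)|$, either $S=\OO_8^+(q)$, or $q\ne3$ and $S$ is ${}^2E_6(q)$ or $\UU_n(q)$ with $3\mid n$.

Suppose that $q=5$. Then $m=13$ and the twelve elements \eqref{eig} are distinct. So $t^2$ has multiplicity $1$, while $t^6$ occurs twice already in the subsystem $A_3$. Here $G$ acts by automorphisms of the algebraic group $\mathbf G$, and these preserve the multiplicities. Hence $x$ is not $G$-conjugate to $x^{\pm3}$, a contradiction.

\medskip
\textbf{(III)} We examine the groups that remain. If $S$ is $\LL_3(4)$, $\LL_3(7)$, $\OO_8^+(3)$ or ${}^2E_6(2)$, there is an element $x$ of order $5$, $8$, $13$ or $17$ respectively for which $K(x)$ has index $2$ \cite{Atlas}. The same holds in $\UU_n(2)$, $n\ge9$, for an element of order $17$ in $\SU_8(2)$, whose non-trivial eigenvalues on the natural module have the form $t^{2^i}$, $0\le i<8$. This contradicts \eqref{index}.

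In all other cases $|G:S|=3$. The groups ${}^2B_2(8)$, $\UU_3(5)$, $\UU_3(8)$ and $\UU_6(2)$ have exactly two irreducible characters of degree $14$, $144$, $57$ and $770$ respectively. Both must be $G$-invariant, and so they have six extensions. The group ${}^3D_4(2).3$ has two real irreducible characters of the odd degree $1053$, one extended from $S$ and one induced from degree $351$. Only $\SL_2(8).3$ and $\OO_8^+(2).3$ are left.
\end{proof}

\section{Modules for the almost simple groups}

We return to the notation introduced before Lemma \ref{sign}. The next lemma contains all that we need to know about the way $G$ is built from $N$ and $H$.

\begin{lem}\label{lift}
Let $p=2$, and let $t\in H$ be an involution.
\begin{enumerate}
\item[(a)] If $t$ is a power of some $h\in H$ with $C_N(h)\le[N,t]$, then $t$ lifts to an involution of $G$.
\item[(b)] Let $s\in G$ be an involution that lifts $t$, and let $v\in[V,t]$. If $n\in N$ and $sn$ is conjugate to $s$, then $\lambda_v(n)=1$.
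\end{enumerate}
\end{lem}

\begin{proof}
(a) Lift $t$ to a power $r$ of a preimage of $h$. Then $r^2\in C_N(h)$, so $r^2=n^tn$ for some $n\in N$. Hence $(rn)^2=r^2n^tn=1$.

(b) From $(sn)^2=1$ we get $n^t=n$. Write $\lambda_v=\mu\mu^t$. Then $\lambda_v(n)=\mu(n)^2=1$.
\end{proof}

\begin{thm}\label{modules}
A minimal counterexample $G$ has no abelian minimal normal subgroup $N$ such that $H=G/N$ lies in $\mathcal L$ and acts faithfully on $N$.
\end{thm}

\begin{proof}
Otherwise $|V|<7|H|$ by Lemma \ref{basic}(c). Table \ref{small} gives the orders of all faithful irreducible modules over prime fields that satisfy this bound. It is read from \cite{Atlas,ABC}; for $\mathrm{Th}$, the least degree in any characteristic is $248$ \cite{J}. Each entry is followed by the step that excludes it.

\begin{table}[ht]
\[
\begin{array}{|l|l|}\hline
H&|V|\\ \hline
\SL_3(2)&3^6,\ 7^3\ \text{(I)};\quad 2^8\ \text{(III)};\quad 2^3\ \text{(V)}\\
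\AAA_8&3^7,\ 5^7\ \text{(II)};\quad 2^{14}\ \text{(III)};\quad 2^6\ \text{(IV)};\quad 2^4\ \text{(V)}\\
\SU_3(3)&2^6,\ 2^{14},\ 3^7\ \text{(I)};\quad 5^6\ \text{(III)};\quad 3^6\ \text{(IV)}\\
\MM_{11}&2^{10}\ \text{(I)};\quad 3^5\ \text{(II)}\\
\MM_{22}&2^{10}\ \text{(III)}\\
\MM_{23},\ \MM_{24}&2^{11}\ \text{(I) and (V)}\\
\McL&2^{22}\ \text{(I)}\\
\SL_2(8).3&2^6,\ 2^8,\ 2^{12},\ 3^7\ \text{(I)}\\
\OO_8^+(2).3&2^{24},\ 2^{26}\ \text{(I)}\\
\mathrm{Th}&\text{none}\\ \hline
\end{array}
\]
\caption{The modules with $|V|<7|H|$.}\label{small}
\end{table}

The two modules for $\MM_{23}$ and $\MM_{24}$ are the even part of the Golay cocode, and the Golay code modulo the all-one word, both of length $24$; see \cite[Chapter 5]{W}. Note that $H_{\pm v}<H$ for all $v\ne0$.

\medskip
\textbf{(I)} \emph{Negative elements.} In each case of this step we contradict Lemma \ref{sign}(b) or (c).

Let $g$ have order $4$ in $\SL_3(2)$, or order $8$ in $\SU_3(3)$ or $\MM_{11}$. The maximal subgroups containing $g$ have the respective types
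\[
\SSS_4;\qquad 3^{1+2}{:}8,\ \ 4.\SSS_4,\ \ 4^2{:}\SSS_3;\qquad \MM_{10},\ \ 3^2{:}SD_{16},\ \ \GL_2(3).
\]
Each of these has a subgroup of index $2$ with no element of the same order as $g$. So $g$ is negative at every non-zero vector that it fixes. Such a vector exists if $p=2$. By the Brauer characters, one also exists for $\SL_3(2)$ with $p$ odd, and for $\SU_3(3)$ with $|V|=3^7$. The elements of order $8$ are non-real and self-centralizing. This settles the entries marked (I) for these three groups.

In the cocode, a suitable pair of points has stabilizer $\LL_3(4){:}2$ in $\MM_{23}$ and $\MM_{22}{:}2$ in $\MM_{24}$. In $\McL$, the maximal subgroup $\LL_3(4){:}2$ stabilizes a non-edge of the McLaughlin graph. It therefore fixes a non-zero vector in the rational representation of degree $22$, and so in its reduction $V$ modulo $2$. In all three cases the stabilizer contains an element of order $14$, and its subgroup of index $2$ does not. Elements of order $14$ are non-real and self-centralizing in $H$.

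Let $H=\SL_2(8).3$. Any element $g$ of order $6$ is non-real and self-centralizing. A proper subgroup containing $g$ either is a point stabilizer $2^3{:}7{:}3$ in the $2$-transitive action of degree $9$, or lies in $9{:}6$, $7{:}6$ or $2\times\AAA_4$. The last three groups have a subgroup of index $2$ that misses $g$. So if $g$ fixes $v\ne0$, then $H_{\pm v}=H_v$ is a point stabilizer. Such $g$ and $v$ exist, since $7{:}6$ is a Frobenius group and $p\ne7$. Let $v'\ne v$ be in the orbit of $v$. Then $v+v'$ is non-zero and is fixed by a subgroup $7{:}6$. This subgroup contains an element of order $6$ but fixes no point, a contradiction.

Let $H=S\gen\tau$, where $S=\OO_8^+(2)$ and $\tau$ is the standard triality automorphism. Let $B$ be the standard Borel subgroup of $S$, which is a $2$-group. As an $S$-module, $V$ is a sum of one or three absolutely irreducible modules, in each of which $B$ has a one-dimensional fixed space. So $C_V(B)$ has odd dimension, and $\tau$ fixes some $v\ne0$ in it. Then $H_v\le P\gen\tau$ for a $\tau$-stable parabolic subgroup $P\ge B$ with Levi factor $\SSS_3$ or $\SSS_3^3$. The product of the signs of the factors extends to a character $\varepsilon$ of $P\gen\tau$ with $\varepsilon(\tau)=1$. Let $u$ be the product of the four simple root elements, with that of the central node last. Then $\varepsilon(u)=-1$, so $u\tau$ is negative at $v$. Moreover $u$ is a regular unipotent element of $C_S(\tau)=G_2(2)$, and so has order $8$ and is self-centralizing there. Hence $u\tau$ is self-centralizing in $H$. It is non-real because its image in $H/S$ is.

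\medskip
\textbf{(II)} \emph{Four-groups.} Here we contradict \eqref{four}. For $\AAA_8$ and $p$ odd, $V$ consists of the vectors in $\FF_p^8$ with sum zero. If $v=(1,1,1,1,-1,-1,-1,-1)$, then $H_{\pm v}/(\AAA_4\times\AAA_4)$ is a four-group.

For $\MM_{11}$ and $p=3$, take a subgroup $3^2{:}2^2$ of $3^2{:}SD_{16}$. Its four-group has a common eigenvector $v$ in the fixed space of $3^2$, so $3^2{:}2^2\le H_{\pm v}$. The only other maximal subgroups of order divisible by $9$ are the groups $\MM_{10}$, whose Sylow $3$-normalizer $3^2{:}Q_8$ contains no four-group. Hence $H_{\pm v}\le3^2{:}SD_{16}$, and $H_{\pm v}/3^2$ is a non-cyclic $2$-group.

\medskip
\textbf{(III)} \emph{Powers.} Suppose that a $p'$-element $x\in H$ fixes $1\ne n\in N$. Lift $x$ to a $p'$-element of $G$, and apply Lemma \ref{basic}(b) to its product with $n$. If $p=2$, we find that $x$ is conjugate to $x^{\pm2}$ in $C_H(n)$. If $p=5$, we find an element of $N_H(\gen x)$ that sends $n$ to $n^{\pm2}$, so that $4$ divides $|N_H(\gen x)|$.

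For $\SU_3(3)$ and $|N|=5^6$, an element $x$ of class $3B$ has Brauer character value $0$, and so fixes some $n\ne1$. But $|N_H(\gen x)|=18$.

For $\MM_{22}$, the module $N$ has a non-zero vector with stabilizer $\LL_3(4)$ or $2^4{:}\AAA_6$, according as it comes from the cocode or the code. In neither group is an element $x$ of order $5$ conjugate to $x^{\pm2}$.

For $\SL_3(2)$ with $|N|=2^8$, and for $\AAA_8\cong\SL_4(2)$ with $|N|=2^{14}$, the module $N$ is $\mathfrak{sl}_k(2)$ modulo its scalars, where $k=3$ or $4$. Embed $\FF_{2^k}$ in the matrix algebra and let $x$ generate $\FF_{2^k}^\times$. Choose $a\in\FF_{2^k}$ of trace $0$ with $a^4\ne a$, and let $n$ be its image in $N$. Since $-2$ is not a power of $2$ modulo $2^k-1$, the element $x$ is not conjugate to $x^{-2}$. An element that conjugates $x$ to $x^2$ sends $a$ to $a^2$. It does not fix $n$, because $a^2+a\notin\FF_2$.

\medskip
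\textbf{(IV)} \emph{Two modules of dimension $6$.} For $\SU_3(3)$ and $|V|=3^6$, the module is the natural one. The vectors of norm $1$ and those of norm $-1$ form two orbits of length $252$, with stabilizers $\SL_2(3)$. Each orbit gives three characters of degree $252$, which is too many.

For $\AAA_8$ and $|V|=2^6$, both $N$ and $V$ consist of the even subsets of $\{1,\dots,8\}$ modulo complementation. Put $h=(1\,2)(3\,4)(5\,6\,7)$ and $t=h^3$. Then $C_N(h)=[N,t]$ is spanned by $\{1,2\}$ and $\{3,4\}$, so $t$ lifts to an involution. But $t$ is negative at $v=\{1,2\}\in[V,t]$. So Lemmas \ref{sign}(a) and \ref{lift}(b) contradict each other.

\medskip
\textbf{(V)} \emph{Natural modules and the Golay code.} In the remaining cases either $H=\GL(V)$ with $\dim V\in\{3,4\}$, or $H$ is $\MM_{23}$ or $\MM_{24}$ acting on the Golay code modulo the all-one word. In the linear cases take any $v\ne0$. In the Mathieu cases let $v$ be an octad $O$, which for $\MM_{23}$ contains the fixed point. Then $H_v=Q\rtimes L$ is, respectively,
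\[
2^2{:}\SSS_3,\qquad 2^3{:}\SL_3(2),\qquad 2^4{:}\AAA_7,\qquad 2^4{:}\AAA_8,
\]
and $L$ is $2$-transitive on $Q\setminus\{1\}$. These groups are smaller than $G$ and are not in $\mathcal S\cup\mathcal L$, so they fail Hypothesis C. Let $\hat U$ be the central extension of $H_v$ by $Z=\gen z\cong C_2$ defined in Lemma \ref{sign}. We show that it splits. Then $\lambda_v$ has a real linear extension to its inertia group, and Lemma \ref{cliff}(b) gives a contradiction.

Fix $1\ne t\in Q$. We claim that $v\in[V,t]$ and that $t$ lifts to an involution of $G$. If $\dim V=3$, then $t$ is a transvection with centre $v$. It is the square of a single Jordan block $h$, and $C_N(h)=[N,t]$, so Lemma \ref{lift}(a) applies. In the other cases there is an element $y\in C_H(t)$ of odd order such that
\[
C_V(y)=\{0,\ w,\ w^t,\ v\}\quad\text{with}\quad v=w+w^t.
\]
Indeed, if $\dim V=4$, write $V$ as a direct sum of two $t$-invariant planes, with $t$ trivial on the second. Let $y$ act trivially on the first and with order $3$ on the second. In the Mathieu cases let $y\in C_L(t)$ have order $7$. The non-zero vectors of $C_V(y)$ are then the three octads $O,O',O''$ of a trio, each containing one fixed point of $y$. As $t$ fixes no point outside $O$, it interchanges $O'$ and $O''$. By duality, $t$ acts non-trivially on the two-dimensional space $C_N(y)$. Hence $C_N(ty)\le[N,t]$, and the claim follows from Lemma \ref{lift}(a).

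Let $\hat t\in\hat U$ be the image of an involution that lifts $t$. By Lemma \ref{lift}(b), $\hat t$ is not conjugate to $\hat tz$. So the class of $\hat t$ contains exactly one preimage $\sigma(a)$ of each $a\in Q\setminus\{1\}$. In particular the preimage of $Q$ is elementary abelian. By $2$-transitivity, the element $\sigma(a)\sigma(b)\sigma(ab)\in Z$ is the same for all $a\ne b$. Replacing $\hat t$ by $\hat tz$ if necessary, we may assume that it is $1$. The class of $\hat t$ and the identity then form a normal subgroup $Q_0\cong Q$ of $\hat U$.

Now $\hat U/Q_0$ is a central extension of $L$ by $Z$. Let $t'\in L$ be a transvection in the linear cases, and a double transposition in the Mathieu cases. Then $t'$ is $H$-conjugate to $t$. (For $\MM_{24}$, take $L$ to fix a point outside $O$, and recall that the involutions with fixed points form one class.) So $t'$ lifts to an involution. But in the non-split central extensions $C_3\rtimes C_4$, $\SL_2(7)$, $2.\AAA_7$ and $2.\AAA_8$, the preimages of $t'$ have order $4$. Therefore $\hat U/Q_0\cong Z\times L$, and $\hat U$ splits.
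\end{proof}

\section{Non-solvable groups}\label{last}

\begin{prop}\label{nonab}
The minimal normal subgroup $N$ of a minimal counterexample $G$ is abelian.
\end{prop}

\begin{proof}
Suppose that $N=S_1\times\dots\times S_n$, where the $S_i$ are copies of a non-abelian simple group $S$. Then $C_G(N)=1$ by Proposition \ref{mono}, and $n>1$ by Theorem \ref{as}. Let $K$ be the kernel of the action of $G$ on the factors. Then $K/N\le\Out(S)^n$ is solvable.

Let $Y$ be any set of two factors, $G_Y$ its stabilizer, and $P$ a Sylow $2$-subgroup of $G_Y$. Say that $\theta\in\Irr(N)$ has \emph{support} $Y$ if it is non-trivial on exactly these two factors. Since $|S|=\sum_{\alpha\in\Irr(S)}\alpha(1)^2$ is even, $S$ has an odd number of non-principal irreducible characters of odd degree. So the number of characters of odd degree with support $Y$ is odd. They are permuted by the $2$-group generated by $P$ and complex conjugation. Hence one of them, $\theta$ say, is real and has an inertia group $I$ with $P\le I\le G_Y$.

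As $d=\theta(1)$ is odd and $N$ is perfect, $\theta$ is afforded by some $\rho\colon N\to\SL_d(\mathbb R)$. For $g\in I$, a real matrix that intertwines $\rho$ with its $g$-conjugate is unique up to a scalar, so there is exactly one of determinant $1$. These matrices extend $\rho$ to $I$ (compare \cite{NT}). By Lemma \ref{cliff}(b), $I/N$ satisfies Hypothesis C.

In particular $I/N$ has no subgroup of index $2$. So $P$, and hence $G_Y$, normalizes both members of $Y$. Since $Y$ was arbitrary, $G/K$ contains no involution. It is therefore $C_3$ or $F_{21}$, acting regularly or as a Frobenius group, and so $G_Y=K$. Moreover $G/N$ is solvable, so $G/N\in\mathcal S$, and $K\le G'$.

Thus $I/N$ lies in $(G/N)'$ and contains a Sylow $2$-subgroup of $G/N$. If $|G/N|$ is even, then $(G/N)'$ is $C_2^2$, $Q_8$, $C_q^2\rtimes Q_8$ or $C_2^3\rtimes C_7$. In each case $I/N$ has a quotient of order $2$ or $7$, which is impossible. So $|G/N|$ is odd, and $|K:N|\in\{1,7\}$. Every character with support $Y$ now has inertia group $N$. Otherwise its seven extensions to $K$ would induce seven irreducible characters of equal degree.

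The non-principal irreducible characters of $S$ do not all have the same degree, since that degree would divide both $|S|$ and $|S|-1$. Choose two of them, $\alpha$ and $\beta$, of different degrees, and take $Y=\{S_1,S_2\}$. The characters
\[
\alpha\times\beta\times1\times\dots\times1\qquad\text{and}\qquad\beta\times\alpha\times1\times\dots\times1
\]
induce irreducible characters of $G$ with equal degree and indicator. So some element of $G$ carries the first to the second or to its complex conjugate. This element interchanges $S_1$ and $S_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $G$ be a minimal counterexample and $N$ its minimal normal subgroup. By Proposition \ref{nonab} and Theorem \ref{solv}, $N$ is abelian and $G/N\in\mathcal L$. By Theorem \ref{modules}, the socle $E/N$ of $G/N$ centralizes $N$. Also $N\le E'$ by Proposition \ref{mono}, so $E$ is quasisimple. From the Schur multipliers, and since triality acts irreducibly on that of $\OO_8^+(2)$, we see that $G$ is one of
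\[
\SL_2(7),\quad 2.\AAA_8,\quad 2.\MM_{22},\quad 3.\MM_{22},\quad 3.\McL,\quad 2^2.\OO_8^+(2).3.
\]
By \cite{Atlas}, the first five fail Hypothesis C in degree $6$, $64$, $210$, $45$ and $126$ respectively. For the last, the three faithful real characters of degree $1008$ of $2.\OO_8^+(2)$ induce three real irreducible characters of $G$ of equal degree. This contradiction proves the theorem.
\end{proof}

\end{document}
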